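\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollaryA}{Corollary}
\renewcommand{\thecorollaryA}{\Alph{corollaryA}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\EQNSAT}{\textup{EQN-SAT}\xspace}
\newcommand{\EQNID}{\textup{EQN-ID}\xspace}
\newcommand{\SAT}{\textup{3SAT}\xspace}
\newcommand{\FitL}{\operatorname{FitLen}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Hardness of equations over finite solvable groups\\ by interpolation at chief factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wei\ss{} (2020) proved that the exponential time hypothesis implies quasipolynomial lower bounds for equation satisfiability and identity checking in finite solvable groups of Fitting length at least four, and in certain groups of Fitting length three. Idziak, Kawa\l{}ek, Krzaczkowski and Wei\ss{} extended this to every Fitting length $d\geq 3$ and raised the exponent from $2$ to $d-1$. We give a short proof of both results. It consists of one commutator construction, valid at every chief factor of every finite group, and an induction on $d$. The underlying reduction from \SAT is unconditional, so it also yields lower bounds under the weaker satisfiability hypothesis of Stearns and Hunt.
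\end{abstract}

\section{Introduction}

Fix a finite group $G$ and consider a word built from elements of $G$, variables, and inverses of variables. The problem $\EQNSAT(G)$ asks whether some assignment gives this word the value $1$, and $\EQNID(G)$ asks whether all assignments do. Both problems are in $\mathsf{P}$ if $G$ is nilpotent \cite{GR02,BL04}. If $G$ is not solvable, the first is $\mathsf{NP}$-complete \cite{GR02} and the second is $\mathsf{coNP}$-complete \cite{HLMS07}.

Between these two classes, Wei\ss{} \cite{W20} showed that the exponential time hypothesis (ETH) excludes running time $2^{o(\log^2N)}$ for both problems, where $N$ is the input length. His theorem covers the solvable groups of Fitting length at least four, and those of Fitting length three whose quotient by the second term of the upper Fitting series is not a $2$-group. Idziak, Kawa\l{}ek, Krzaczkowski and Wei\ss{} \cite{IKKW20} removed the last restriction and improved the bound for larger Fitting lengths.

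\subparagraph*{Contribution.}
We give a simpler proof of these results. For a group of Fitting length $d\geq3$, we translate a 3-CNF formula with $m$ clauses into a word of length $2^{\Oh(m^{1/(d-1)})}$ which takes a non-trivial value if and only if the formula is satisfiable (Theorem~\ref{thm:main}). This has the following consequence.

\begin{corollaryA}\label{cor:main}
Let $G$ be a finite solvable group of Fitting length $d\geq3$.
\begin{enumerate}
\item[(a)] Under ETH, neither $\EQNSAT(G)$ nor $\EQNID(G)$ can be decided in deterministic time $2^{o(\log^{d-1}N)}$.
\item[(b)] Under the satisfiability hypothesis (SH), neither can be decided in deterministic time $2^{\Oh(\log^{d-1-\varepsilon}N)}$ for any fixed $0<\varepsilon<1$.
\end{enumerate}
In particular, under either hypothesis the two problems are not in $\mathsf{P}$.
\end{corollaryA}

Part (a) is the theorem of \cite{IKKW20}, and it contains the main theorem of \cite{W20} because $d-1\geq2$. We add part (b) because two manuscripts of October 2026 are reported to refute ETH while leaving SH open; see \cite{MIT26}. Our proof makes no use of these manuscripts. The earlier reductions would also give bounds under SH, so what is new here is the proof.

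\subparagraph*{General approach.}
Let $C$ be the centralizer of a chief factor $K/L$ of $G$. We show that \emph{every} condition on $k$ elements of $G/C$ is expressed by an inequation $\alpha\neq1$ over $G$ of length $2^{\Oh(k)}$. The chief factor can be chosen so that passing to $G/C$ lowers the Fitting length by at most one. Thus, at Fitting length two we can express a formula with $k$ clauses, and each further level allows a conjunction of $k$ formulas from the level before.

Two choices keep the argument short. First, we only keep track of whether a value is trivial. Second, our commutators have one entry for each \emph{element} to be rejected, rather than one for each coset of $C$. A rejected input then gives exactly $1$, and not merely some element of $L$. Hence the position of $K/L$ in $G$ does not matter, and no error terms have to be removed.

\subparagraph*{Outline.}
Section~\ref{sec:prelims} fixes notation and selects the chief factor. Section~\ref{sec:interpolation} contains the commutator construction and Section~\ref{sec:reduction} the induction. Corollary~\ref{cor:main} is derived in Section~\ref{sec:consequences}.

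\subparagraph*{Related work on equations.}
The proof in \cite{W20} reduces graph coloring to equations over groups having a special pair of normal subgroups. It constructs such a pair by a descending chain argument, and it transfers hardness from subgroups and quotients by means of inducible and atomically universally definable subgroups.

The closest work is \cite{IKKW20}. There, conjunctions on the lower levels are obtained from Baer's theorem on Engel elements and a descent along the lower central series of the Fitting subgroup. The top level is treated separately: one passes to an inducible subgroup with abelian top quotient, shows that certain commutator maps are bijective on a specially chosen chief factor, and reduces from either coloring or \SAT depending on the index of its centralizer. We also work with centralizers of chief factors, but Lemma~\ref{lem:interpolation} replaces all of these steps and serves for all levels.

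Several ideas that we use are known. Singling out one input by an iterated commutator, and multiplying such commutators, is the classical method for proving the theorem of Maurer and Rhodes \cite{MR65} that every function on a finite non-abelian simple group is given by a word with constants; see \cite{HN15} for length bounds. Lemma~\ref{lem:interpolation} adapts this method to an arbitrary chief factor. Splitting a conjunction into batches, with one round per level, goes back to work on modular circuits \cite{BBR94} and underlies both \cite{W20} and \cite{IKKW20}. Idziak, Kawa\l{}ek and Krzaczkowski \cite{IKK20} stack interpolating expressions of exponential length in this way for a family of nilpotent algebras, and they also treat $S_4$. Kompatscher \cite{K21} extends their lower bound to nilpotent Maltsev algebras. For later results on groups, see \cite{IKKW22,AG25}.

\section{Preliminaries}\label{sec:prelims}

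All groups are finite. The group $G$ is fixed, and constants in $\Oh$-notation may depend on it.

\subparagraph*{Complexity.}
We assume that every variable of a \SAT instance occurs in one of its $m$ clauses, so there are at most $3m$ variables. ETH states that, for some $c>0$, no deterministic algorithm solves \SAT with $n$ variables in time $\Oh(2^{cn})$. By the sparsification lemma \cite{IPZ01}, ETH implies that \SAT cannot be solved in time $2^{o(m)}$. SH \cite{SH90} is equivalent to the statement that \SAT cannot be solved in deterministic time $2^{\Oh(m^{1-\varepsilon})}$ for any fixed $\varepsilon>0$ \cite[Lemma~2.1]{MIT26}.

\subparagraph*{Equations in groups.}
An \emph{expression} $\alpha$ over $G$ is a non-empty word whose letters are elements of $G$, variables $X_i$, or their formal inverses. Its length $|\alpha|$ is the number of letters, and $\alpha(x)$ is its value under the assignment $X_i\mapsto x_i\in G$. The inverse of an expression is obtained by reversing it and inverting each letter. An empty product stands for the letter $1$.

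\subparagraph*{Commutators and Fitting series.}
For both elements and expressions we use $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Iterated commutators are left-normed: $[x_0]=x_0$ and $[x_0,\dots,x_t]=[[x_0,\dots,x_{t-1}],x_t]$. If $t\geq1$ and one of the entries is $1$, then the whole commutator is $1$.

Set $\cL_0G=G$, and let $\cL_{i+1}G$ be the term at which the lower central series of $\cL_iG$ stabilizes. These subgroups are normal in $G$, and $\cL_{i+1}G=1$ if and only if $\cL_iG$ is nilpotent. Surjective homomorphisms preserve the lower central series, so $\cL_i(G/C)=(\cL_iG)C/C$ for every normal subgroup $C$. The \emph{Fitting length} $\FitL(G)$ of a solvable group is the least $i$ with $\cL_iG=1$.

\subparagraph*{Chief factors.}
A \emph{chief factor} of $G$ is a minimal normal subgroup $K/L$ of a quotient $G/L$. Its \emph{centralizer}
\[
C=\{\,g\in G \mid [v,g]\in L\text{ for all }v\in K\,\}
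\]
is the kernel of the conjugation action of $G$ on $K/L$. In particular, $C$ is normal in $G$. The following fact is standard.

\begin{lemma}\label{lem:chief}
If $G$ is solvable and $\FitL(G)\geq d\geq2$, then $G$ has a chief factor whose centralizer $C$ satisfies $\FitL(G/C)\geq d-1$.
\end{lemma}

\begin{proof}
The subgroup $R=\cL_{d-2}G$ is not nilpotent. Take a series $1=N_0<\dots<N_s=G$ in which every $N_i/N_{i-1}$ is a chief factor. If $R$ centralized all these factors, then $[N_i,R]\leq N_{i-1}$ for all $i$, and the lower central series of $R$ would reach $1$. So $R$ is not contained in the centralizer $C$ of one of them, and $\cL_{d-2}(G/C)=RC/C\neq1$.
\end{proof}

\section{Interpolation at a chief factor}\label{sec:interpolation}

\begin{lemma}\label{lem:interpolation}
Let $C$ be the centralizer of a chief factor $K/L$ of $G$. Given $k\geq1$ and a set $S\subseteq(G/C)^k$, one can compute in time $2^{\Oh(k)}$ an expression $\alpha_S(X_1,\dots,X_k)$ of length $2^{\Oh(k)}$ such that for all $x\in G^k$
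\[
\alpha_S(x)\neq1\iff(x_1C,\dots,x_kC)\in S.
\]
\end{lemma}

\begin{proof}
We use two facts about elements $v\in K$ and $g\in G$.
\begin{enumerate}
\item[(i)] The commutator $[v,g]$ lies in $K$, and its coset modulo $L$ depends only on $vL$ and $gC$.
\item[(ii)] If $v\notin L$ and $g\notin C$, then $[v,g^y]\notin L$ for some $y\in G$.
\end{enumerate}
Fact (i) holds because $[v,g]=v^{-1}v^g$ and $G/C$ acts on $K/L$ by conjugation. If (ii) failed, then $gL$ would commute with all conjugates of $vL$ in $G/L$. These generate $K/L$ by minimality, so $g$ would lie in $C$.

First we treat a single tuple $A=(a_1C,\dots,a_kC)$, with representatives $a=(a_1,\dots,a_k)$. Let $\beta_1,\dots,\beta_t$ be a list of all the expressions
\[
X_i\,c^{-1}\qquad\text{with }1\leq i\leq k\text{ and }c\in G\setminus a_iC.
\]
Then $t\leq k|G|$, and $\beta_j(a)\notin C$ for all $j$. Fix $v_0\in K\setminus L$. By (ii), we can successively choose $y_1,\dots,y_t\in G$ such that $v_j=[v_{j-1},\beta_j(a)^{y_j}]$ lies in $K\setminus L$ for every $j$. Define
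\[
\alpha_A=[v_0,\beta_1^{y_1},\dots,\beta_t^{y_t}],
\]
and let $x\in G^k$.
\begin{itemize}
\item If $x_i\notin a_iC$ for some $i$, then $X_ic^{-1}$ with $c=x_i$ is on the list. The corresponding entry evaluates to $1$, so $\alpha_A(x)=1$.
\item If $x_i\in a_iC$ for all $i$, then $\beta_j(x)^{y_j}\equiv\beta_j(a)^{y_j}$ modulo $C$ for all $j$. Applying (i) $t$ times gives $\alpha_A(x)\in v_tL$, so $\alpha_A(x)\neq1$.
\end{itemize}
Now put $\alpha_S=\prod_{A\in S}\alpha_A$, in any order. At $x$, the factor with $A=(x_1C,\dots,x_kC)$ is non-trivial if it is present, and all other factors are trivial. This proves the equivalence.

Each entry $\beta_j^{y_j}$ has four letters, so appending it turns a commutator of length $\ell$ into one of length $2\ell+8$. Hence $|\alpha_A|\leq9\cdot2^{k|G|}$, and there are at most $|G|^k$ factors. Each $y_j$ is found by trying all elements of $G$, which gives the time bound.
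\end{proof}

\section{Reducing \SAT to equations}\label{sec:reduction}

\begin{theorem}\label{thm:main}
Let $G$ be solvable with $\FitL(G)\geq d\geq2$. There is a surjective map $b\colon G\to\{0,1\}$ with the following property. Given $k\geq1$ and a 3-CNF formula $F(B_1,\dots,B_n)$ with $k^{d-1}$ clauses, one can compute an expression $\delta(X_1,\dots,X_n)$ of length $2^{\Oh(k)}$, in time polynomial in $2^k$ and the size of $F$, such that for all $x\in G^n$
\[
\delta(x)\neq1\iff F\bigl(b(x_1),\dots,b(x_n)\bigr)\text{ is true}.
\]
\end{theorem}

\begin{proof}
We use induction on $d$, for all groups simultaneously. Let $C$ be as in Lemma~\ref{lem:chief}.

Suppose that $d=2$. Then $C\neq G$. Set $b(g)=0$ for $g\in C$ and $b(g)=1$ otherwise. At most $3k$ variables occur in $F$, and the truth of $F(b(x_1),\dots,b(x_n))$ depends only on the cosets $x_iC$ belonging to these variables. List the set $S$ of those tuples of cosets that make it true, and let $\delta$ be the expression $\alpha_S$ of Lemma~\ref{lem:interpolation} in the corresponding variables.

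Suppose that $d\geq3$. Write $F=F_1\wedge\dots\wedge F_k$, where each $F_i$ has $k^{d-2}$ clauses. Since $\FitL(G/C)\geq d-1$, induction gives a surjective map $b'\colon G/C\to\{0,1\}$ and expressions over $G/C$ for $F_1,\dots,F_k$. Replace each constant in them by a preimage in $G$, and call the results $\delta_1,\dots,\delta_k$. With $b(g)=b'(gC)$ we have
\[
\delta_i(x)\notin C\iff F_i\bigl(b(x_1),\dots,b(x_n)\bigr)\text{ is true}.
\]
Let $S\subseteq(G/C)^k$ consist of the tuples with no trivial entry, and put
\[
\delta=\alpha_S(\delta_1,\dots,\delta_k).
\]
By Lemma~\ref{lem:interpolation}, $\delta(x)\neq1$ if and only if $\delta_i(x)\notin C$ for all $i$, as required. Moreover, $|\delta|\leq|\alpha_S|\cdot\max_i|\delta_i|\leq2^{\Oh(k)}$. The construction consists of $k$ recursive calls, one application of Lemma~\ref{lem:interpolation} and one substitution. The recursion has constant depth, so the time bound follows.
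\end{proof}

\begin{example}
For $G=S_4$ and $d=3$, the first centralizer is the Klein four-group, with quotient $S_3$. The second is $A_3\leq S_3$. Thus $b$ is the parity of a permutation. This group is not covered by \cite{W20}; it needs no special treatment here.
\end{example}

\section{Consequences}\label{sec:consequences}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $F$ be a 3-CNF formula with $m\geq1$ clauses. Set $k=\lceil m^{1/(d-1)}\rceil$ and repeat clauses until there are $k^{d-1}$ of them. Compute $\delta$ by Theorem~\ref{thm:main}. Since $d\geq3$, this takes time $2^{\Oh(\sqrt m)}$. As $b$ is surjective,
\begin{align*}
F\text{ is satisfiable}
&\iff\delta(x)\neq1\text{ for some }x\\
&\iff\delta h^{-1}=1\text{ has a solution for some }h\in G\setminus\{1\}.
\end{align*}
So we can decide $F$ by one query to $\EQNID(G)$, or by $|G|-1$ queries to $\EQNSAT(G)$. (The latter is a well-known observation; see, e.g., \cite{AG25}.) The queries have length $N$ with $\log N=\Oh(m^{1/(d-1)})$.

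An algorithm for either problem with running time $2^{o(\log^{d-1}N)}$ would therefore solve \SAT in time $2^{\Oh(\sqrt m)}+2^{o(m)}$, contradicting ETH. One with running time $2^{\Oh(\log^{d-1-\varepsilon}N)}$ would solve \SAT in time $2^{\Oh(\sqrt m)}+2^{\Oh(m^{1-\varepsilon/(d-1)})}$, contradicting SH.
\end{proof}

\subparagraph*{A single query to \EQNSAT.}
The proof is now complete. For comparison with the many-one reductions of \cite{W20,IKKW20}, we note that one query to $\EQNSAT(G)$ is also enough. In the outermost application of Lemma~\ref{lem:interpolation}, use the same $v_0\in K\setminus L$ for all tuples, chosen so that its normal closure $V$ is as small as possible. Every non-trivial value $w$ of $\delta$ lies in $V\setminus L$, so its normal closure is $V$ as well. The commutators $[w,y]$ with $y\in G$ generate a normal subgroup modulo which $w$ is central; hence they generate $[V,G]$. Each element of $[V,G]$ is then a product of $|G|$ such commutators, trivial ones included. Since $C\neq G$, fact (ii) shows that there is some $1\neq h\in[V,G]$. With new variables $Y_j$, the equation $\prod_{j=1}^{|G|}[\delta,Y_j]=h$ thus has a solution if and only if $F$ is satisfiable.

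\section{Conclusion}

The quasipolynomial lower bounds for all Fitting lengths $d\geq3$ follow from two properties of centralizers of chief factors: some such centralizer $C$ lowers the Fitting length by at most one, and arbitrary conditions on $G/C$ can be tested in $G$ at exponential cost. For $d=2$, Theorem~\ref{thm:main} only gives expressions of length $2^{\Oh(m)}$, so the method yields no superpolynomial lower bound there. The construction also depends on constants, and it does not address identity checking for expressions without them.

\end{document}
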